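\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Li}{\operatorname{Li}}

\title{Sieve bounds for prime values of shifted exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J\"arviniemi and Ter\"av\"ainen showed that $a^n-b$ is prime for only $o(x)$ exponents $n\le x$, assuming GRH and a Brun--Titchmarsh hypothesis for Kummer fields. Under the same assumptions we obtain the bound $x(\log x)^{-c/\log\log\log x}$. Under GRH and a weak form of the pair correlation conjecture we obtain $x/(\log x)^{1-o(1)}$, which has the exponent of a one-dimensional sieve, and we show that $a^n-b$ almost always has at least $(1-o(1))\log\log n$ prime factors. Under GRH alone we bound the density of prime values by a negative power of $|b|$ for almost all prime shifts $b$. We do not prove density zero under GRH alone, and we exhibit an obstruction to doing so by equidistribution.
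\end{abstract}

\maketitle

\section{Introduction}

Fix integers $a\ge2$ and $b$, and let $\Pi(x)$ be the number of $n\le x$ for which $a^n-b$ is prime. Probabilistic models predict that $\Pi(x)\ll\log x$. The following questions ask for far less, but both are open already for $2^n+5$. The first goes back to Hooley~\cite{Ho2}.

\begin{question}\label{q}
Is $\Pi(x)=o(x)$? Is $\Pi(x)\ll x/\log x$, as it is for polynomial sequences?
\end{question}

If $(a,b)>1$ or $|b|\le1$, the second bound is elementary. For instance, $a^n-1$ can be prime only if $n$ is $1$ or a prime. We therefore assume throughout that $(a,b)=1$ and $|b|\ge2$. We write $\log_k$ for the $k$th iterate of the logarithm and $\omega(n)$ for the number of distinct prime factors of $n$. GRH means the Riemann hypothesis for Dedekind zeta functions.

J\"arviniemi and Ter\"av\"ainen~\cite[Theorem 1.3]{JT} proved that $\Pi(x)=o(x)$ under GRH and the following hypothesis. They assume it for all small $\epsilon'<\epsilon$, whereas one pair will be enough for us.

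\begin{hypothesis}\label{hA}
There are $0<\epsilon'<\epsilon\le1$ such that, for all $m$, all primes $m'\mid m$ with $(\log m)^{\epsilon'}\le m'\le m^\epsilon$, and all $y\ge m\exp(\sqrt{\log m})$,
\begin{multline}\label{eA}
\sum_{r\bmod m'}\#\{p\le y:\ m\mid p-1,\ ba^{-r}\text{ is an $m'$th power mod }p\}^2\\
\ll\frac{y^2}{\phi(m)^2(\log y)^2}\max\{(\log y)^{-2},(m')^{-\epsilon}\}.
\end{multline}
\end{hypothesis}

Their theorem, which to our knowledge has not been improved, gives no rate. It rests on the second moment method, from which one can hope to save at most a factor $\log_2x$. Our first result saves more than any power of $\log_2x$.

\begin{theorem}\label{tA}
Assume GRH and Hypothesis~\ref{hA}. There is $c>0$ such that, for $x\ge100$,
\[
\Pi(x)\ll\frac{x}{(\log x)^{c/\log_3x}}.
\]
The same bound holds for the number of $n\le x$ with $\omega(a^n-b)\le c\log_2x/\log_3x$.
\end{theorem}

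Hypothesis~\ref{hA} says nothing about moduli with no prime factor of intermediate size. If these are included, we can reach the exponent in Question~\ref{q}. An average over $m$, with a smaller saving and in a shorter range, is then sufficient.

For $p\nmid ab$, let $e_p$ be the order of $a$ modulo $p$. The set $A_p=\{n:a^n\equiv b\pmod p\}$ is either empty or a residue class $\lambda_p\bmod e_p$. Put
\begin{align*}
\pi_m(y;\alpha)&=\#\{p\le y:\ m\mid p-1,\ \alpha\text{ is an $m$th power mod }p\},\\
N(y;m,r)&=\#\{p\le y:\ A_p\ne\emptyset,\ m\mid e_p,\ \lambda_p\equiv r\ (\mathrm{mod}\ m)\},\\
V(y;m)&=\sum_{r\bmod m}N(y;m,r)^2.
\end{align*}

\begin{hypothesis}\label{hB}
There is $\eta>0$ such that, for every $\kappa>0$ and all $y,M$ with $y^\kappa\le M\le y\exp(-(\log y)^{3/5})$,
\begin{equation}\label{eB}
\sum_{M<m\le2M}\bigl(V(y;m)+\pi_m(y;a)^2\bigr)\ll_\kappa\frac{y^2}{M(\log y)^{3+\eta}}.
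\end{equation}
\end{hypothesis}

\begin{theorem}\label{tB}
Assume Hypothesis~\ref{hB}. There is $C>0$ such that, for $x\ge100$,
\begin{equation}\label{eB1}
\Pi(x)\ll\frac{x}{\log x}\exp\bigl(C(\log_3x)^2\bigr).
\end{equation}
More generally, uniformly for $0<t\le1$,
\begin{equation}\label{eB2}
\sum_{n\le x}t^{\omega(a^n-b)}\ll x\left(\frac{\exp(C(\log_3x)^2)}{\log x}\right)^{1-t}.
\end{equation}
In particular, for $\xi\ge0$, all but $O(e^{-\xi}x)$ integers $n\le x$ satisfy
\begin{equation}\label{eB3}
\omega(a^n-b)\ge\log_2x-\xi\sqrt{\log_2x}.
\end{equation}
\end{theorem}

Inequality~\eqref{eB3} replaces the unspecified constant in the bound $\omega(a^n-b)\ge c\log_2n$ of~\cite[Theorem 1.6]{JT} by the Hardy--Ramanujan constant $1$. Theorem~\ref{tB} does not assume GRH. It uses instead the recent zero-free half-plane quoted in Lemma~\ref{lZ}, which is of course also a consequence of GRH.

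\subsection{The assumptions}
We make some comments on Hypothesis~\ref{hB}.
\begin{itemize}
\item The Brun--Titchmarsh inequality bounds the left side of~\eqref{eB} by $O(y^2/(M\log^2(y/M)))$. So only a power of $\log y$ has to be saved.
\item Under GRH, \eqref{eB} holds for $M\le\sqrt y/(\log y)^5$, by~\eqref{eV} and~\eqref{eGRH} below.
\item It follows from the case $\epsilon=1$ of Hypothesis~\ref{hA}, which is conjectured in~\cite{JT}, for the pairs $(a,b)$ and $(b,a)$. Indeed, all but $M^{1/2+o(1)}$ of the moduli have a prime factor exceeding $(\log y)^2$.
\end{itemize}

It also follows from a weak pair correlation conjecture.

\medskip
\noindent\textbf{Weak PCC:} There is $C>0$ with the following property. Let $m\ge3$, let $\alpha$ be $a$ or one of the numbers $ba^{-r}$, and let $\chi$ be an irreducible character of $\Gal(\Q(\zeta_m,\alpha^{1/m})/\Q)$. Then for $m\le X\le\chi(1)^4$,
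\begin{equation}\label{ePCC}
\sum_{\gamma,\gamma'}X^{i(\gamma-\gamma')}e^{-\gamma^2-\gamma'^2}\ll\chi(1)(\log X)^C,
\end{equation}
where $\frac12+i\gamma$ and $\frac12+i\gamma'$ run over the zeros of $L(s,\chi)$ on the critical line.
\medskip

The right side is the number of zeros of bounded height, up to logarithms. The conjecture of Murty, Murty and Wong~\cite{MMW} assumed in~\cite{JT} bounds the quantity
\[
F(X,T;\chi)=\int_{\mathbb R}e^{-2|v|}\Bigl|\sum_{|\gamma|\le T}(Xe^v)^{i\gamma}\Bigr|^2dv.
\]
Taking $T=\log X$ and applying Cauchy--Schwarz against $e^{-v^2/4}$, one sees that it implies~\eqref{ePCC}, even without the factor $\chi(1)$.

\begin{theorem}\label{tP}
GRH and weak PCC imply Hypothesis~\ref{hB}, and hence \eqref{eB1}--\eqref{eB3}.
\end{theorem}

Proofs of GRH have recently been announced; see~\cite{ERH}. We have not checked them, and so we list GRH as an assumption wherever it is used.

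\subsection{Results without the hypotheses}
We are not able to answer Question~\ref{q} for a given pair $(a,b)$ under GRH alone. We can, however, dispense with the hypotheses for most prime shifts, at the price of a weaker conclusion.

\begin{theorem}\label{tC}
Assume GRH. Fix $a\ge2$ and $0<\beta<1/2$. For all but $O(B^{1/2+\beta})$ of the integers $b$ such that $|b|\le B$ is prime, the set of $n$ for which $a^n-b$ is prime has upper density $O(B^{-\beta/9})$.
\end{theorem}

A sieve in the variable $b$ gives only $O(1/\log B)$ on average. Our last result explains why some information on very large moduli is needed for a fixed $b$.

\begin{theorem}\label{tD}
There are residue classes $\lambda_p^*\bmod(p-1)$, one for each prime $p$, and a constant $c>0$, with the following properties.
\begin{itemize}
\item[(i)] Uniformly in $m$, $r$ and $y\ge3$, the number of $p\le y$ with $m\mid p-1$ and $\lambda_p^*\equiv r\pmod m$ is
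\[
\frac1m\#\{p\le y:m\mid p-1\}+O\bigl(\sqrt{y/m}\,\exp((\log y)^{0.74})\bigr).
\]
\item[(ii)] For all $P'>P\ge2$, the classes with $P<p\le P'$ cover a set of density $O((\log P)^{-c})$.
\end{itemize}
\end{theorem}

The error term in (i) is never worse than that given by GRH by more than $y^{o(1)}$, and it is much better for large $m$. It implies the bound for $V$ in~\eqref{eB} for $M\le y\exp(-(\log y)^{3/4})$. Thus equidistribution with $3/4$ in place of $3/5$ does not by itself force the classes to cover almost all integers. Theorem~\ref{tD} makes no claim about the true classes $A_p$.

\subsection{Related work}
We take from~\cite{Ho2,JT} the view of the problem as one of covering by the classes $A_p$. The division of pairs of primes according to the size of a gcd, and the use of a $W$-trick, come from~\cite{JT}. Conditioning on the smooth parts of the moduli is a device of Filaseta, Ford, Konyagin, Pomerance and Yu~\cite{FFKPY}. Section~\ref{sInt} builds on the work of Bazzi~\cite{Baz} and Razborov~\cite{Raz} on bounded independence. Averaging by character sums, as in Theorem~\ref{tC}, is familiar from Artin's conjecture~\cite{Ste}. Theorem~\ref{tD} adapts the theorem of Erd\H os and Wagstaff~\cite{EW} on the classes $0\bmod(p-1)$.

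\section{Notation and preliminary estimates}

The letters $p,q,\ell$ denote primes, and primes $p\mid ab$ are omitted from $\pi_m$ and $N$. We write $m\sim M$ for $M<m\le2M$. The number of prime factors of $n$ up to $H$ is $\omega(n,H)$, or $\Omega(n,H)$ with multiplicity. For periodic sets and functions, $\Pr$ and $\E$ denote density and mean value.

For a set $\PP$ of primes, $N_\PP$ and $V_\PP$ are defined like $N$ and $V$, but with $p\in\PP$. Since $N(y;m,r)\le\pi_m(y;ba^{-r})$ and $\sum_rN(y;m,r)\le y/m$, we have
\begin{equation}\label{eV}
V(y;m)\le\frac ym\max_r\pi_m(y;ba^{-r}).
\end{equation}

\begin{lemma}\label{lZ}
No Dedekind zeta function vanishes in $\operatorname{Re}s>7/8$.
\end{lemma}

This is contained in the main theorem of Liu~\cite{Liu}, which extends work of OpenAI~\cite{OAI}. Any fixed half-plane would do, after a change in the constant $\delta$ below.

\begin{lemma}[Chebotarev density theorem]\label{lCheb}
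Let $K/\Q$ be Galois with group $G$, and suppose that the product of the ramified primes is at most $y^3$. The number of unramified $p\le y$ with Frobenius class $\mathcal C$ is
\[
\frac{|\mathcal C|}{|G|}\Li(y)+O(|\mathcal C|E).
\]
Here we may take $E=y^{7/8}(\log y)^2$ if $|G|\le\sqrt y$. Under GRH we may take $E=\sqrt y\log y$ if $|G|\le y^2$.
\end{lemma}

\begin{proof}
By~\cite[Proposition 6]{Ser}, the logarithm of the discriminant is $O(|G|\log y)$. The second assertion is then~\cite[Th\'eor\`eme 4]{Ser}. The first follows on inserting Lemma~\ref{lZ} in the explicit formula~\cite[Theorem 7.1]{LO}, truncated at height $y$.
\end{proof}

Put $\delta=1/100$. Let $g_a$ and $g_b$ be the greatest common divisors of the exponents in the factorizations of $a$ and $|b|$.

\begin{lemma}\label{lKum}
Let $\alpha=a^ub^v$ with $\gcd(u,v,m)=1$. Then $\Q(\zeta_m,\alpha^{1/m})$ has degree at least $m\phi(m)/(2g_ag_b)$. For $y\ge\max(a,|b|,m)$ we have
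\begin{align}
\pi_m(y;\alpha)&\ll\frac{y}{m\phi(m)\log y}&&\text{if }m\le y^{2\delta},\label{eSmall}\\
\pi_m(y;\alpha)&\ll\frac{y}{m\phi(m)\log y}+\sqrt y\log y&&\text{under GRH}.\label{eGRH}
\end{align}
The implied constants depend only on $g_ag_b$.
\end{lemma}

\begin{proof}
Write the degree over $\Q(\zeta_m)$ as $m/j$. By Kummer theory $\alpha$ is a $j$th power in $\Q(\zeta_m)$, so the real number $|\alpha|^{1/j}$ generates an abelian field. A real radical generating a Galois field has rational square. Since $(a,b)=1$, it follows that $j$ divides $2ug_a$ and $2vg_b$. It also divides $m$, and hence $j\mid2g_ag_b$. The primes counted by $\pi_m(y;\alpha)$ split completely in this field, so Lemma~\ref{lCheb} gives the two bounds.
\end{proof}

All our upper bound sieve estimates come from the following case of a theorem of Pollack~\cite[Theorem 1.1]{Pol}.

\begin{lemma}\label{lPol}
Let $f$ be multiplicative, with $0\le f\le2$ on prime powers. Let $\mathcal S$ be the set of $n\le y$ avoiding $\nu(\ell)\le2$ given nonzero classes modulo each prime $\ell\le y$. Then
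\[
\sum_{n\in\mathcal S}f(n)\ll\frac y{\log y}\exp\Bigl(\sum_{\ell\le y}\frac{f(\ell)-\nu(\ell)}\ell\Bigr).
\]
\end{lemma}

Put $H(y)=\exp(3(\log y)^{3/5})$. We call $p$ \emph{regular} if
\begin{itemize}
\item[(R1)] no prime $\ell>p^\delta$ divides $(p-1)/e_p$;
\item[(R2)] $\omega(p-1)\le2\log_2p$;
\item[(R3)] $\Omega(p-1,H(p))\le0.61\log_2p$.
\end{itemize}

\begin{lemma}\label{lReg}
Assume GRH or Hypothesis~\ref{hB}. There is $c_0>0$ such that all but $O(y/(\log y)^{1+c_0})$ primes $p\le y$ are regular. Under GRH the constants depend only on $a$.
\end{lemma}

\begin{proof}
We may suppose that $p>\sqrt y$. For (R1) we follow Hooley~\cite{Ho1}. Only $O(T^2)$ primes have $e_p\le T$, as they all divide $\prod_{j\le T}(a^j-1)$. So it suffices to bound the sum of $\pi_\ell(y;a)$ over $y^{\delta/2}<\ell\le\sqrt y\log y$.

Under Hypothesis~\ref{hB}, Cauchy--Schwarz and Chebyshev's bound show that each of the $O(\log y)$ dyadic ranges contributes $O(y/(\log y)^{2+\eta/2})$. Under GRH we use~\eqref{eGRH}, in which $b$ now plays no part, for $\ell\le\sqrt y/(\log y)^3$, and Brun--Titchmarsh for the other $\ell$. The total is $O(y\log_2y/(\log y)^2)$.

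Next, Lemma~\ref{lPol} gives
\[
\sum_{\sqrt y<p\le y}t^{\omega(p-1,H)}\ll\frac y{\log y}(\log H)^{t-1}\qquad(1<t\le2,\ 2\le H\le y).
\]
The choice $t=2$, $H=y$ deals with (R2). The choice $t=0.605/0.6$, $H=H(y)$ allows us to assume that $\omega(p-1,H(y))\le0.605\log_2y$. If (R3) still fails, then $\Omega(p-1)-\omega(p-1)\ge0.004\log_2y$ for large $y$. So $d^2\mid p-1$ for some $d\ge(\log y)^{0.001}$. There are $O(y/(\log y)^{1.001})$ such primes, by Brun--Titchmarsh for $d\le y^{1/4}$ and trivially for larger $d$.
\end{proof}

\section{Outline of the argument}

We bound the density of integers lying in none of the classes $A_p$ with $p\le z$. To do so we first fix $n$ modulo high powers of the primes up to $Y=(\log_2z)^4$. The class $A_p$ then becomes either empty or a class modulo the part of $p-1$ composed of larger primes. Two such moduli are usually coprime, and this allows us to replace Chebyshev's inequality by an exponential bound.

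\begin{lemma}[Suen's inequality]\label{lSuen}
Let $B_i$ be finitely many residue classes with moduli $k_i$. Write $i\leftrightarrow j$ if $i\ne j$ and $(k_i,k_j)>1$, and put
\[
\Delta=\sum_{i\leftrightarrow j}\Pr(B_i\cap B_j),\qquad\Delta'=\max_i\sum_{j:\,j\leftrightarrow i}\frac1{k_j}.
\]
The integers in none of the $B_i$ have density at most $\exp(-\sum_i1/k_i+\Delta e^{2\Delta'})$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $\leftrightarrow$ defines a dependency graph. Apply~\cite[Theorem 2]{Jan}.
\end{proof}

So we need a lower bound for $\sum1/k_i$, and only the upper bounds $\Delta,\Delta'\ll1$. The hypotheses serve mainly to bound $\Delta$, which is done in Section~\ref{sGcd}.

A second difficulty is that the uncovered set has a period which may be exponentially large in $z$. In Section~\ref{sInt} we show that its density already controls its size in intervals of length $z^{(\log_2z)^{O(1)}}$. This lets us take $\log z=(\log x)^{1-o(1)}$.

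\section{From densities to intervals}\label{sInt}

A function on a product space has \emph{degree at most $k$} if it is a sum of functions each depending on at most $k$ coordinates. All constants in this section are absolute.

\begin{lemma}\label{lApprox}
Let $w\ge2$. On a finite product probability space, let $f$ be the indicator of an intersection of events, each depending on at most $w$ coordinates. Then there is a function $g$ of degree at most $w^{O(1)}$ with $\|f-g\|_4\ll e^{-3w}$.
\end{lemma}

\begin{proof}
Let $f=\sum_jf_j$ be the orthogonal (Hoeffding) decomposition by degree, and put $U(\rho)=\sum_j\rho^jf_j$ for $\rho\in\mathbb C$. For $0\le\rho\le1$ this is the average of $f$ when each coordinate is resampled with probability $1-\rho$. Hence $0\le U(\rho)\le1$ pointwise for such $\rho$.

\emph{Step 1: there is $1<R\le2$ with $R-1\gg1/w$ such that $\|U(\rho)\|_2\ll1$ for $|\rho|\le R$.}
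We reduce to the Boolean cube, as in~\cite{BOW}. Take two independent random points of the space. For a sign vector $\sigma$, let $F(\sigma)$ be the value of $f$ at the point whose $i$th coordinate is taken from the first or the second point according to $\sigma_i$. Computing the correlation of $F$ at two $\rho$-correlated sign vectors gives
\begin{equation}\label{eStab}
\sum_j\Bigl(\frac{1+\rho}2\Bigr)^j\|f_j\|_2^2=\E\sum_J\rho^{|J|}\widehat F(J)^2.
\end{equation}
Both sides are polynomials, so this holds for all $\rho$. Each $F$ is a CNF formula of width at most $w$. By the theorem of H\aa stad and of Linial, Mansour and Nisan (see~\cite[Section 4.4]{OD}), it satisfies $\sum_{|J|>j}\widehat F(J)^2\ll e^{-cj/w}$ for some $0<c<1$. So the right side of~\eqref{eStab} is bounded at $\rho=1+c/(2w)$, and we may take $R^2=1+c/(4w)$.

\emph{Step 2: there is $0<c_1<1/4$ such that}
\begin{equation}\label{eL4}
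\|U(\rho)\|_4\ll1\quad\text{whenever }|\rho-t|\le c_1(R-t)\text{ for some }t\in[0,1].
\end{equation}
The disc with centre $t$ and radius $(R-t)/4$ lies in $|\rho|\le R$, and one of its horizontal radii lies in $[0,1]$. Slit the disc along this radius. We may suppose that $\rho$ is not on the slit. Let $\nu$ be the restriction to the circle of the harmonic measure of the slit disc at $\rho$. By scaling, its mass is at most $1/2$ if $c_1$ is small enough.

At each point of the probability space, $\log^+|U|$ is subharmonic and vanishes on the slit. Thus $\log^+|U(\rho)|\le\int\log^+|U|\,d\nu$. Jensen's inequality gives $|U(\rho)|^4\le1+2\int|U|^2d\nu$. Taking expectations and using Step 1 proves~\eqref{eL4}.

\emph{Step 3: truncation.}
Put $R'=1+c_1(R-1)/2$ and $\Psi(u)=R'(1-(1-u)^\theta)$ for $|u|<1$, where $\theta>0$ is a small constant. The real number $t_0=R'(1-|1-u|^\theta)$ satisfies
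\[
R'(1-2^\theta)\le t_0<R',\qquad|\Psi(u)-t_0|\le\tfrac{\pi\theta}2(R'-t_0).
\]
For small $\theta$, therefore, \eqref{eL4} applies to $\rho=\Psi(u)$, with $t$ the point of $[0,1]$ nearest to $t_0$.

Write $U(\Psi(u))=\sum_jG_ju^j$. Cauchy's formula gives $\|G_j\|_4\ll1$, and $G_j$ has degree at most $j$ because $\Psi(0)=0$. We have $\Psi(u_0)=1$ at the point $u_0\in(0,1)$ with $1-u_0=(1-1/R')^{1/\theta}\gg w^{-1/\theta}$. Hence
\[
\Bigl\|f-\sum_{j\le k}G_ju_0^j\Bigr\|_4\ll\frac{u_0^k}{1-u_0},
\]
which is $O(e^{-3w})$ for a suitable $k\le w^{O(1)}$.
\end{proof}

\begin{lemma}\label{lInt}
There is a constant $C_1$ with the following property. Let $w\ge2$, and let $B_1,\dots,B_J$ be residue classes whose moduli are at most $z$ and have at most $w$ distinct prime factors each. Put $X=\sum_i1_{B_i}$. Then for $x\ge z^{w^{C_1}}$,
\[
\#\{n\le x:X(n)=0\}\ll x\bigl(\Pr(X=0)+e^{-6w}\E X^3\bigr).
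\]
\end{lemma}

\begin{proof}
For each prime $\ell\le z$, take as a coordinate the residue of $n$ modulo the largest power of $\ell$ not exceeding $z$. Let $f$ be the indicator of $X=0$, and let $f^{(i)}$ be the indicator of the complement of $B_1\cup\dots\cup B_{i-1}$. Then $f=1-\sum_i1_{B_i}f^{(i)}$.

Conditioning on $B_i$ gives another product space. So Lemma~\ref{lApprox} provides functions $g^{(i)}$ of degree at most $k\le w^{O(1)}$ such that $E_i=f^{(i)}-g^{(i)}$ satisfies $\E1_{B_i}|E_i|^4\ll e^{-12w}\Pr(B_i)$.

Following~\cite{Raz}, put $g=1-\sum_i1_{B_i}g^{(i)}$. Then $g=1$ wherever $f=1$, so $f\le|g|^2$. Two applications of Cauchy--Schwarz give
\[
\E|f-g|^2\le\sum_i\E\,X1_{B_i}|E_i|^2\le(\E X^3)^{1/2}\Bigl(\sum_i\E1_{B_i}|E_i|^4\Bigr)^{1/2}\ll e^{-6w}\E X^3.
\]
Finally, $g$ is a sum of functions of period at most $z^{k+1}$. By the dual form of the large sieve, $\sum_{n\le x}|g(n)|^2\le(x+z^{2k+2})\E|g|^2$. The lemma follows.
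\end{proof}

\section{Applying Suen's inequality}\label{sSuen}

Let $z$ be large, and put
\[
L=\log z,\quad\LL=\log L,\quad Y=\LL^4,\quad S=\exp((\log Y)^2),\quad L_0=S^{C_0},\quad z_0=e^{L_0}.
\]
The constant $C_0$ is large in terms of $c_0$ and the exponent $\eta$ in~\eqref{eColl} below. Let $Q$ be the product, over $\ell\le Y$, of the least power of $\ell$ exceeding $S$. Then $\log Q\ll\LL^5$, while $L_0$ exceeds every fixed power of $\LL$. Hence
\begin{equation}\label{ePar}
Q,S,L=z_0^{o(1)},\qquad\log L_0\ll(\log\LL)^2.
\end{equation}

Write $p-1=s_pk_p$, where $s_p$ is the largest $Y$-smooth divisor of $p-1$. For $h\bmod Q$, call $p$ \emph{$h$-active} if $z_0<p\le z$, $s_p\le S$, and $ba^{-h}$ is an $s_p$th power modulo $p$. This is well defined, since $s_p\le S$ implies $s_p\mid Q$. Set
\[
\mu(\PP)=\min_{h\bmod Q}\ \sum_{\substack{p\in\PP\\p\text{ is $h$-active}}}\frac1{k_p}.
\]

\begin{proposition}\label{pMain}
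Assume GRH or Hypothesis~\ref{hB}, and let $|b|\le z_0$. Suppose that
\begin{equation}\label{eColl}
\sum_{m\sim M}V_\PP(y;m)\ll\frac{y^2}{M(\log y)^{3+\eta}}
\end{equation}
for all powers of two $y,M$ with $z_0\le y\le2z$ and $y^{\delta/2}\le M\le y\exp(-(\log y)^{3/5})$. Then for $0<t\le1$ and $x\ge z^{\LL^{C_2}}$, where $C_2$ is absolute,
\[
\sum_{n\le x}t^{\omega(a^n-b)}\ll x\bigl(e^{-(1-t)\mu(\PP)}+L^{-1}\bigr).
\]
The implied constant depends only on $a$, $g_b$, $\eta$ and the constants in~\eqref{eColl} and Lemma~\ref{lReg}.
\end{proposition}

By~\eqref{eSmall} and partial summation, if $P\ge z_0$, $d\le P^{2\delta}$ and $\gcd(u,v,d)=1$, then
\begin{equation}\label{eRec}
\sum_{\substack{P\le p\le z,\ d\mid p-1\\a^ub^v\text{ is a $d$th power mod }p}}\frac1{p-1}\ll\frac{\LL}{d\phi(d)}.
\end{equation}

\begin{lemma}\label{lAct}
Let $m\ge1$ have no prime factor up to $Y$, and let $\alpha$ be $a$ or one of the $ba^{-r}$. Consider the $h$-active primes $p\ge m^{1/\delta}$ such that $m\mid k_p$ and $\alpha$ is an $m$th power modulo $p$. The sum of $1/k_p$ over these primes is $O(\LL\log Y/(m\phi(m)))$.
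\end{lemma}

\begin{proof}
Fix the value $s$ of $s_p$, and write $\alpha=a^{u'}b^{v'}$. Choose $(u,v)$ congruent to $(-h,1)$ modulo $s$ and to $(u',v')$ modulo $m$. Then $\gcd(u,v,sm)=1$, and $a^ub^v$ is an $sm$th power modulo $p$. As $1/k_p=s/(p-1)$, this value of $s$ contributes $O(\LL/(\phi(s)m\phi(m)))$ by~\eqref{eRec}. Now sum over the $Y$-smooth numbers $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pMain}]
Let $\GG$ be the set of regular $p\in\PP\cap(z_0,z]$ with $s_p\le S$ and $k_p\mid e_p$. Let $\GG_h$ be the set of its $h$-active members.

By Lemma~\ref{lReg}, the irregular $h$-active primes contribute $O(SL_0^{-c_0})=O(1)$ to $\sum1/k_p$. If $p$ is regular and $k_p\nmid e_p$, then $a$ is an $\ell$th power modulo $p$ for some $\ell\mid k_p$ with $\ell\le p^\delta$. By Lemma~\ref{lAct}, such primes contribute $O(\LL\log Y/Y)$. Therefore
\begin{equation}\label{eMass}
\sum_{p\in\GG_h}\frac1{k_p}\ge\mu(\PP)-O(1).
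\end{equation}

For $p\in\GG_h$, the element $a^Q$ has order $k_p$ modulo $p$. It therefore generates the group of $s_p$th powers, which contains $ba^{-h}$. So $A_p\ne\emptyset$, and within the progression $h\bmod Q$ the set $A_p$ is given by $n\equiv\lambda_p\pmod{k_p}$. Since $(Q,k_p)=1$, we can apply Lemma~\ref{lSuen} to these classes.

To bound $\Delta'$, consider the sum of $1/k_q$ over $q\in\GG_h$ with $\ell\mid k_q$. If $\ell\le z_0^\delta$, it is $O(\LL\log Y/\ell)$, by Lemma~\ref{lAct} summed over the values $r$ of $\lambda_q\bmod\ell$. If $\ell>z_0^\delta$, it is trivially $O(SL/\ell)$. Each $k_p$ has at most $2\LL$ prime factors, all exceeding $Y$. Hence $\Delta'\ll1$. We will show in Section~\ref{sGcd} that also
\begin{equation}\label{eDelta}
\Delta\ll1\quad\text{uniformly in }h.
\end{equation}

These two bounds are inherited by subfamilies. Let $\mathcal R\subset\GG$ and $X=\sum_{p\in\mathcal R}1_{A_p}$. Lemma~\ref{lSuen} and the bound $\sum_{p\in\GG}k_p^{-2}=o(1)$ give
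\[
\Pr(X=0)\ll\frac1Q\sum_{h\bmod Q}\ \prod_{p\in\mathcal R\cap\GG_h}\Bigl(1-\frac1{k_p}\Bigr).
\]
Since $(p-1)/e_p\le S$ on $\GG$, we also have
\[
\E X^3\le S^3\sum_{n_1,n_2,n_3\le z}\frac1{\operatorname{lcm}(n_1,n_2,n_3)}\ll S^3L^7\ll L^8.
\]
Lemma~\ref{lInt} with $w=2\LL$ now yields
\[
\frac1x\#\{n\le x:X(n)=0\}\ll\frac1L+\frac1Q\sum_{h\bmod Q}\ \prod_{p\in\mathcal R\cap\GG_h}\Bigl(1-\frac1{k_p}\Bigr).
\]
Choose $\mathcal R$ at random, keeping each prime of $\GG$ independently with probability $1-t$. For each $n$, the probability that $X(n)=0$ is at least $t^{\omega(a^n-b)}$. The product has expectation $\prod_{p\in\GG_h}(1-(1-t)/k_p)$. So the proposition follows from~\eqref{eMass}.
\end{proof}

\section{Contribution of pairs with a common factor}\label{sGcd}

We now prove~\eqref{eDelta}. Let $p,q\in\GG_h$ and $m=(k_p,k_q)$. The two classes meet in a set of density $m/(k_pk_q)$ if $\lambda_p\equiv\lambda_q\pmod m$, and are disjoint otherwise.

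For $m>1$, consider the sum of $1/k_p$ over $p\in\GG_h$ with $m\mid k_p$ and $\lambda_p\equiv r\pmod m$. Split it as $T_1(m,r)+T_2(m,r)+T_3(m,r)$. Here $T_1$ contains the terms with $m\le p^\delta$, $T_3$ those with $p\le m\exp(2(\log m)^{3/5})$, and $T_2$ the rest. Put
\[
\|T\|^2=\sum_{m>1}m\sum_{r\bmod m}T(m,r)^2,
\]
and let $\Delta_3$ be the contribution of the terms $p\ne q$ when $\|T_3\|^2$ is expanded. By Cauchy--Schwarz,
\begin{equation}\label{eSplit}
\Delta\le\|T_1+T_2\|^2+2\|T_1+T_2\|\,\|T_3\|+\Delta_3.
\end{equation}

\subsection{Small gcd}
Only $m>Y$ occur, so Lemma~\ref{lAct} gives
\[
\|T_1\|^2\ll(\LL\log Y)^2\sum_{m>Y}\frac1{\phi(m)^2}\ll\Bigl(\frac{\log Y}{\LL}\Bigr)^2.
\]

\subsection{Large gcd}
Suppose that $p$ occurs in $T_2(m,r)$. Let $y,M$ be the powers of two with $y/2<p\le y$ and $m\sim M$. Then $(y,M)$ is in the range of~\eqref{eColl}. Summing over such $y$, we have $T_2(m,r)\ll S\sum_yN_\PP(y;m,r)/y$. By Minkowski's inequality and~\eqref{eColl}, the part of $T_2$ with $m\sim M$ has norm
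\[
\ll S\sum_{y\ge\max(M,z_0)}(\log y)^{-(3+\eta)/2}\ll S\max(\log M,L_0)^{-(1+\eta)/2}.
\]
Squaring and summing over $M$, we get $\|T_2\|^2\ll S^2L_0^{-\eta}\ll\LL^{-2}$.

\subsection{Very large gcd}
Here we drop the condition on $\lambda_p$ and use (R3) instead. Let $m\sim M$ and $H=H(M)$; necessarily $M\ge\sqrt{z_0}$. A pair counted in $\Delta_3$ has $p=mu+1$ and $q=mv+1$ with distinct $u,v\le H$, and it contributes at most $S^2/(muv)$. Adding (R3) for $p$ and $q$, we find that
\[
2\omega(m,H)+\omega(u)+\omega(v)\le1.22\log_2M+2.
\]
We may therefore insert the weight $4(\log M)^{1.22\log2}\,4^{-\omega(m,H)}2^{-\omega(u)-\omega(v)}$, which is at least $1$. By Lemma~\ref{lPol}, with $\nu(\ell)=2$ for the primes $\ell\le M$ not dividing $uv(u-v)$,
\[
\sum_{\substack{m\sim M\\mu+1,\ mv+1\text{ prime}}}\frac{4^{-\omega(m,H)}}m\ll\frac{(\log_2M)^2}{(\log M)^2(\log H)^{3/4}}.
\]
Also $\sum_{u\le H}2^{-\omega(u)}/u\ll(\log H)^{1/2}$. As $1.22\log2+\frac14\cdot\frac35<0.996$, the range $m\sim M$ contributes $O(S^2(\log M)^{-1.004})$. Summing over powers of two $M$ gives $\Delta_3\ll S^2L_0^{-0.004}\ll1$.

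It remains to treat the terms $p=q$ in $\|T_3\|^2$. We have $\sum_{m\mid k_p}m\le k_p(1-1/Y)^{-2\LL}\ll k_p$. So these terms contribute $\ll\sum_{p\in\GG_h}1/k_p\ll\LL\log Y$, by the case $m=1$ of Lemma~\ref{lAct}.

Thus $\|T_1+T_2\|\ll(\log Y)/\LL$ and $\|T_3\|\ll(\LL\log Y)^{1/2}$. Now~\eqref{eSplit} gives~\eqref{eDelta}, and Proposition~\ref{pMain} is proved.

\section{Proofs of the main theorems}

Given a large $x$, we apply Proposition~\ref{pMain} with $\log z=\log x/(\log_2x)^{C_2}$. Then $\LL=\log_2x-O(\log_3x)$. It remains to choose $\PP$ and bound $\mu(\PP)$ from below.

For $R\ge1$, let $K_R=\Q(\zeta_R,a^{1/R},b^{1/R})$. For $p\nmid abR$, let $\varrho_R(p)$ be the number of roots of $X^R-ba^{-h}$ modulo $p$. With $s=(R,p-1)$, it equals $s$ if $ba^{-h}$ is an $s$th power modulo $p$, and $0$ otherwise. It is also the number of roots of this polynomial fixed by a Frobenius element at $p$. By Burnside's lemma, its mean over $\Gal(K_R/\Q)$ is at least $1$.

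\subsection{Using all primes}

\begin{lemma}\label{lMass}
If $\PP$ is the set of all primes and $|b|\le z_0$, then $\mu(\PP)\ge\LL-\log L_0-O(1)$. The implied constant depends only on $a$ and $g_b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lCheb} and~\eqref{ePar}, we have $\sum_{p\le y}\varrho_Q(p)=\bar\varrho\Li(y)+O(y^{0.9})$ for $y\ge z_0$, where $\bar\varrho\ge1$. Hence
\[
\sum_{z_0<p\le z}\frac{\varrho_Q(p)}{p-1}\ge\LL-\log L_0-O(1).
\]
By~\eqref{eRec} and Rankin's trick, the primes with $(Q,p-1)>S$ contribute
\[
\ll\LL\sum_{s\mid Q,\ s>S}\frac1{\phi(s)}\ll\LL S^{-1/\log Y}\log Y\ll1.
\]
For the other primes we have $(Q,p-1)=s_p$. The summand is then $1/k_p$ if $p$ is $h$-active, and $0$ if not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tB}]
Hypothesis~\ref{hB} gives~\eqref{eColl} for the set of all primes. So Proposition~\ref{pMain}, Lemma~\ref{lMass} and~\eqref{ePar} give~\eqref{eB2}. The number of $n\le x$ with $\omega(a^n-b)\le k$ is at most $t^{-k}$ times the sum in~\eqref{eB2}. Taking $k=1$ and $t=1/\log_2x$ gives~\eqref{eB1}, after increasing $C$. Taking $t=\exp(-1/\sqrt{\log_2x})$ gives~\eqref{eB3}.
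\end{proof}

\subsection{Using primes with many factors of intermediate size}

\begin{proof}[Proof of Theorem~\ref{tA}]
Let $\kappa>0$ be small in terms of $a,b,\epsilon$. Let $\PP$ be the set of $p$ such that $p-1$ has a divisor at least $p^{1/2+\kappa}$ whose prime factors all lie in $[p^\kappa,p^{\epsilon/3}]$.

We first verify~\eqref{eColl} with $\eta=1$. For $m\le y^{1/2-\kappa}$, the bounds~\eqref{eV} and~\eqref{eGRH} save a power of $y$. Suppose that $m>y^{1/2-\kappa}$ and $V_\PP(y;m)\ne0$. Then $m\mid p-1$ for some $p\in\PP$ with $p\le y$, so $m$ has a prime factor $m'\in[p^\kappa,p^{\epsilon/3}]\subset[m^\kappa,m^\epsilon]$. The sets of primes counted by the $N(y;m,r)$ are disjoint. Grouping them by $r\bmod m'$ shows that $V(y;m)$ is at most the left side of~\eqref{eA}. This is $O(y^2/(\phi(m)^2(\log y)^4))$, and~\eqref{eColl} follows.

We next claim that
\begin{equation}\label{eClaim}
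\#\{p\in\PP\cap(y,2y]:p\text{ is $h$-active}\}\gg\frac y{\log y\log Y}
\end{equation}
for all $h$ and all $z_0\le y\le z/2$.

Let $D$ be the product of the primes dividing $2ab$, and put $R=D^J$. By Lemma~\ref{lKum}, a given value $s$ of $(R,p-1)$ contributes $O(1/\phi(s))$ to the mean of $\varrho_R$. We can thus fix $J=J(a,b)$ so that the values $s\ge2^J$ contribute less than $1$ in total. There is then a conjugacy class $\mathcal C$ in $\Gal(K_R/\Q)$ on which $\varrho_R>0$ and $s<2^J$. For a prime in this class, $s$ is the largest divisor of $p-1$ composed of primes dividing $D$, and $ba^{-h}$ is an $s$th power.

Let $W$ be the product of the primes $\ell\le Y$ with $\ell\nmid D$. If $p\in(y,2y]$ has class $\mathcal C$ and $(p-1,W)=1$, then $s_p=s$, and so $p$ is $h$-active.

Put $j=\lceil2/\epsilon\rceil$. Let $\mathcal D$ be the set of products of $j$ distinct primes from $[y^{(1/2-2\kappa)/j},y^{(1/2-\kappa)/j}]$, and fix $d\in\mathcal D$. The field $K_R$ is unramified outside $D$, so it is linearly disjoint from $\Q(\zeta_{dW})$. Apply the GRH form of Lemma~\ref{lCheb}, with inclusion--exclusion over the divisors of $W$. As $W$ is odd, $W=y^{o(1)}$ and $d\le y^{1/2-\kappa}$, we find
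\[
\gg_{a,b}\frac y{d\log y\log Y}
\]
primes $p\in(y,2y]$ of class $\mathcal C$ with $d\mid p-1$ and $(p-1,W)=1$. By Lemma~\ref{lPol} in the variable $(p-1)/d$, the number of these for which $(p-1)/d$ has no prime factor in $(y^{5\kappa},y^{\epsilon/3}]$ is
\[
\ll_{a,b}\frac\kappa\epsilon\cdot\frac y{d\log y\log Y}.
\]
For small $\kappa$, therefore, at least half of them have such a factor $\ell$. These lie in $\PP$, because $d\ell\mid p-1$ and $d\ell\ge y^{1/2+3\kappa}$. Finally, $\sum_{d\in\mathcal D}1/d\gg1$, and each $p$ arises from $O_j(1)$ values of $d$. This proves~\eqref{eClaim}.

Summing~\eqref{eClaim} over dyadic ranges gives
\[
\mu(\PP)\gg\frac{\LL-\log L_0}{\log Y}\gg\frac{\log_2x}{\log_3x}.
\]
Proposition~\ref{pMain} with $t=1/2$ now gives both assertions of the theorem.
\end{proof}

\section{Deducing Hypothesis~\ref{hB} from pair correlation}

\begin{proof}[Proof of Theorem~\ref{tP}]
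In this proof $L=\log y$, and $\tau$ is the divisor function. By~\eqref{eV} and the trivial bound $\pi_m(y;a)\le y/m$, it suffices to show that
\begin{equation}\label{ePt}
\pi_m(y;\alpha)\ll\tau(m)\frac y{mL^{10}}
\end{equation}
for $y^\kappa\le m\le2y\exp(-L^{3/5})$, where $\alpha$ is $a$ or one of the $ba^{-r}$. For $m\le y^{1/3}$ this follows from~\eqref{eGRH}, so let $m>y^{1/3}$. The primes up to $y/L^{10}$ may be counted trivially. We count those in $[X/2,X]$, where $y/L^{10}\le X\le y$.

Let $K=\Q(\zeta_m,\alpha^{1/m})$ and $G=\Gal(K/\Q)$. The function $\Phi(u)=u^{-1/2}e^{-(\log u)^2/4}$ has Mellin transform $2\sqrt\pi e^{(s-1/2)^2}$. For a character $\chi$ of $G$, write $-\frac{L'}{L}(s,\chi)=\sum_n\Lambda_\chi(n)n^{-s}$ and put $\Sigma(\chi)=\sum_n\Lambda_\chi(n)\Phi(n/X)$.

The regular character of $G$ is $\sum_\psi\Ind\psi$, where $\psi$ runs over the characters of $\Gal(K/\Q(\zeta_m))$. This group is cyclic, of order dividing $m$. By positivity and Lemma~\ref{lKum}, the number of primes in $[X/2,X]$ that split completely in $K$ is
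\begin{equation}\label{eCount}
\ll\frac1{m\phi(m)}\sum_\psi|\Sigma(\Ind\psi)|.
\end{equation}

The coefficient $\Lambda_{\Ind\psi}(n)$ is at most $\phi(m)\Lambda(n)$ in absolute value. It vanishes unless $n\equiv1\pmod m$ or $(n,m)>1$. Hence $\Sigma(\Ind\psi)\ll XL$. At most $\tau(m)m/L^{20}$ characters $\psi$ have order at most $m/L^{20}$, and they contribute $O(\tau(m)X/(mL^{18}))$ to~\eqref{eCount}.

Now let $\psi$ have order $d>m/L^{20}$. It has $\phi(d)$ conjugates under $G$, namely the $\psi^j$ with $(j,m)=1$. By Clifford's theorem, each irreducible constituent $\chi$ of $\Ind\psi$ has degree at least $\phi(d)\ge y^{1/4}$. So there are at most $\phi(m)/\phi(d)\le L^{20}$ constituents.

The group $G$ is metabelian, hence monomial. So the $L$-functions of its nontrivial irreducible characters are entire, and GRH for $\zeta_K$ places their nontrivial zeros on the critical line. Moving the contour to $\operatorname{Re}s=-1/2$ and using~\eqref{ePCC}, we obtain
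\[
\Sigma(\chi)=-2\sqrt{\pi X}\sum_\gamma X^{i\gamma}e^{-\gamma^2}+O(mL)\ll\sqrt{Xm}\,L^{O(1)}.
\]
These $\psi$ therefore contribute $O(\sqrt{X/m}\,L^{O(1)})$ to~\eqref{eCount}. This is $O(X/(mL^{18}))$, because $X/m$ exceeds every fixed power of $L$. Summing over dyadic $X$ proves~\eqref{ePt}.
\end{proof}

\section{The case of almost all prime shifts}

\begin{proof}[Proof of Theorem~\ref{tC}]
Use the notation of Section~\ref{sSuen} with $L=B^{\beta/8}$, and discard the $O(1)$ values of $b$ that divide $a$. Let $y,M$ be as in~\eqref{eColl}, and let $m\sim M$. Since $\log B\ll\LL$, each of $z_0$, $m$ and $y/m$ exceeds $B$ when $B$ is large.

For each $p\le y$ with $m\mid e_p$, choose a character $\chi_p$ modulo $p$ with $\chi_p(a)=e^{2\pi i/m}$. This does not depend on $b$. If a pair $p\ne q$ is counted in $V(y;m)$, then $\chi_p\overline{\chi_q}(b)=1$. The character $\chi_p\overline{\chi_q}$ has order at least $m$. Averaging over its powers and using GRH for character sums over primes, we see that this happens for
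\[
\ll B/m+\sqrt B\log^2(yB)\ll\sqrt B\,L^2
\]
values of $b$. Including the pairs $p=q$, we get
\[
\sum_b\sum_{m\sim M}V(y;m)\ll By+\sqrt B\,L^2\frac{y^2}M\ll\sqrt B\,L^2\frac{y^2}M.
\]
So the inner sum exceeds $y^2/(ML^4)$ for only $O(\sqrt B\,L^6)$ values of $b$.

There are $O(L^2)$ pairs $(y,M)$. Apart from $O(\sqrt B\,L^8)=O(B^{1/2+\beta})$ values of $b$, therefore, \eqref{eColl} holds for the set of all primes, with $\eta=1$ and an absolute constant. As $g_b=1$, Proposition~\ref{pMain} and Lemma~\ref{lMass} apply uniformly in $b$. Taking $t=1/\LL$ and letting $x\to\infty$, we obtain
\[
\limsup_{x\to\infty}\frac{\Pi(x)}x\ll\frac{\LL L_0}L\ll B^{-\beta/9}.\qedhere
\]
\end{proof}

\section{Necessity of information on very large moduli}

\begin{proof}[Proof of Theorem~\ref{tD}]
Divide the odd primes into blocks $e^U<p\le e^{2U}$, with $U$ a power of two. Put $Z=\exp(U^{0.73})$ and $T=\exp(U^{0.735})$. For $p$ in the block, write $p-1=sk$, where $s$ is the largest $Z$-smooth divisor.

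For each pair $(U,k)$, choose $n_{U,k}$ uniformly at random modulo $\lfloor e^{2U}\rfloor!$. If $s\le T$, put $\lambda_p^*=n_{U,k}\bmod(p-1)$. If $s>T$, choose $\lambda_p^*$ uniformly at random. All these choices are independent.

The count in (i) has the stated main term as its mean. It is a sum of independent random variables whose ranges have length at most $T_y=\exp((\log y)^{0.735})$ and total length at most $y/m$. By Hoeffding's inequality, it deviates from its mean by more than $\sqrt{T_yy/m}\log y$ with probability at most $2e^{-2(\log y)^2}$. This is summable over integers $1\le r\le m\le y$. Hence (i) holds almost surely.

We show that (ii) holds for every outcome. It suffices to prove that a block with $U$ large covers a set of density $O(U^{-c})$. We have $\sum_k1/k\ll U/\log Z$. By Rankin's trick, the primes with $s>T$ therefore cover density $O(U\exp(-U^{0.005}))$.

A prime with $s\le T$ covers $n$ exactly when $sk$ divides $n'=n-n_{U,k}$. The event $k\mid n'$ has density $1/k$, and it is independent of divisibility by powers of primes up to $Z$. Let $\vartheta=0.995$. For $0<t\le2$ we have $\E t^{\omega(n',Z)}\ll(\log Z)^{t-1}$. Taking $t=2\vartheta$ gives
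\[
\Pr\bigl(\omega(n',Z)>2\vartheta\log_2Z\bigr)\ll(\log Z)^{-0.379}.
\]
Summing over $k$, we see that this case contributes $O(U(\log Z)^{-1.379})=O(U^{-0.006})$.

In the opposite case we use the bound
\[
\Pr\bigl(s\mid n',\ \omega(n',Z)\le2\vartheta\log_2Z\bigr)\le\frac{\E1_{s\mid n'}\vartheta^{\omega(n',Z)}}{(\log Z)^{2\vartheta\log\vartheta}}\ll\frac{\vartheta^{\omega(s)}}{\phi(s)}(\log Z)^{\vartheta-1-2\vartheta\log\vartheta}.
\]
For fixed $s\le T$, consider the $k$ with no prime factor up to $Z$ for which $sk+1$ is a prime of the block. By Lemma~\ref{lPol}, their reciprocals have sum $O(s/(\phi(s)\log Z))$. The sum of $\vartheta^{\omega(s)}s/\phi(s)^2$ over $Z$-smooth $s$ is $O((\log Z)^\vartheta)$. This case thus contributes
\[
\ll(\log Z)^{2(\vartheta-1-\vartheta\log\vartheta)}.
\]
The exponent is negative, and (ii) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baz} L. Bazzi, Polylogarithmic independence can fool DNF formulas, \emph{SIAM J. Comput.} 38 (2009), 2220--2272.

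\bibitem{BOW} E. Blais, R. O'Donnell and K. Wimmer, Polynomial regression under arbitrary product distributions, \emph{Mach. Learn.} 80 (2010), 273--294.

\bibitem{EW} P. Erd\H os and S. S. Wagstaff, Jr., The fractional parts of the Bernoulli numbers, \emph{Illinois J. Math.} 24 (1980), 104--112.

\bibitem{FFKPY} M. Filaseta, K. Ford, S. Konyagin, C. Pomerance and G. Yu, Sieving by large integers and covering systems of congruences, \emph{J. Amer. Math. Soc.} 20 (2007), 495--517.

\bibitem{Ho1} C. Hooley, On Artin's conjecture, \emph{J. Reine Angew. Math.} 225 (1967), 209--220.

\bibitem{Ho2} C. Hooley, \emph{Applications of sieve methods to the theory of numbers}, Cambridge University Press, 1976.

\bibitem{Jan} S. Janson, New versions of Suen's correlation inequality, \emph{Random Structures Algorithms} 13 (1998), 467--483.

\bibitem{JT} O. J\"arviniemi and J. Ter\"av\"ainen, Composite values of shifted exponentials, arXiv:2010.01789.

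\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, Effective versions of the Chebotarev density theorem, in \emph{Algebraic number fields}, Academic Press, 1977, 409--464.

\bibitem{Liu} B. Liu, Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis, arXiv:2610.26835.

\bibitem{MMW} M. R. Murty, V. K. Murty and P.-J. Wong, The Chebotarev density theorem and the pair correlation conjecture, \emph{J. Ramanujan Math. Soc.} 33 (2018), 399--426.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean functions}, Cambridge University Press, 2014.

\bibitem{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis} and \emph{Primitive roots for every admissible integer base}, preprints, 2026, github.com/openai/math.

\bibitem{Pol} P. Pollack, Nonnegative multiplicative functions on sifted sets, and the square roots of $-1$ modulo shifted primes, \emph{Glasg. Math. J.} 62 (2020), 187--199.

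\bibitem{Raz} A. Razborov, A simple proof of Bazzi's theorem, \emph{ACM Trans. Comput. Theory} 1 (2009), Article 3.

\bibitem{Ser} J.-P. Serre, Quelques applications du th\'eor\`eme de densit\'e de Chebotarev, \emph{Publ. Math. IH\'ES} 54 (1981), 123--201.

\bibitem{Ste} P. J. Stephens, An average result for Artin's conjecture, \emph{Mathematika} 16 (1969), 178--188.

\bibitem{ERH} \emph{Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications}, arXiv:2612.28560.

\end{thebibliography}

\end{document}
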